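\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,comma]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\title{Conjugacy stability in Artin--Tits groups\\ is decided in the Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give an elementary proof of the theorem of Calvez, Cisneros de la Cruz and
Cumplido which lists the conjugacy stable parabolic subgroups of Artin--Tits
groups of spherical type. It uses neither Garside theory nor parabolic closures,
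and goes through a criterion in the Coxeter group that is valid for every
Artin--Tits group.
\end{abstract}

\section{Introduction}

Fix a Coxeter matrix $(m_{s,t})$ over a finite set $S$. The \emph{Artin--Tits
group} $A_S$ is generated by $S$, subject to the \emph{braid relations}
\[
\underbrace{sts\cdots}_{m_{s,t}}=\underbrace{tst\cdots}_{m_{s,t}}
\qquad (s\neq t,\ m_{s,t}<\infty).
\]
Its quotient by the relations $s^2=1$ is the \emph{Coxeter group} $W_S$, in
which $st$ has order exactly $m_{s,t}$. The \emph{Coxeter graph} $\Gamma_S$ has
vertex set $S$, and an edge labelled $m_{s,t}$ between $s$ and $t$ whenever
$m_{s,t}\geqslant 3$. One calls $A_S$ \emph{irreducible} when $\Gamma_S$ is
connected, and \emph{of spherical type} when $W_S$ is finite. The graphs with
both properties are listed in Table~\ref{T:graphs}.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Type & Graph & Label other than $3$\\
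\hline
$A_n$, $n\geqslant 1$ & path $s_1,\dots,s_n$ & \\
$B_n$, $n\geqslant 2$ & path $s_1,\dots,s_n$ & $m_{s_1,s_2}=4$\\
$D_n$, $n\geqslant 4$ & path $s_2,\dots,s_n$, with $s_1$ joined to $s_3$ & \\
$E_n$, $n=6,7,8$ & path $s_1,s_3,s_4,\dots,s_n$, with $s_2$ joined to $s_4$ & \\
$F_4$ & path $s_1,\dots,s_4$ & $m_{s_2,s_3}=4$\\
$H_n$, $n=3,4$ & path $s_1,\dots,s_n$ & $m_{s_1,s_2}=5$\\
$I_2(m)$, $5\leqslant m<\infty$ & path $s_1,s_2$ & $m_{s_1,s_2}=m$\\
\hline
\end{tabular}
\caption{The irreducible spherical types and our numbering of their generators.}
\label{T:graphs}
\end{table}

A subset $X\subseteq S$ generates \emph{standard parabolic subgroups}
$A_X\leqslant A_S$ and $W_X\leqslant W_S$, and spans a subgraph $\Gamma_X$ of
$\Gamma_S$. The type and the irreducibility of $X$, or of $A_X$, refer to
$\Gamma_X$. We say that $A_X$ is \emph{conjugacy stable} in $A_S$ if each
conjugacy class of $A_S$ contains at most one conjugacy class of $A_X$.

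\citet{GM} proved this property for the usual inclusions between braid groups,
and Marin asked what happens in the other spherical types. The answer is the
following theorem, whose proof we simplify here.

\begin{theorem}[{\citealp[Theorem~1]{CCC}}]\label{main}
Suppose that $A_S$ is irreducible and of spherical type, and let
$\emptyset\neq X\subsetneq S$.
\begin{itemize}
\item[(1)] An irreducible $A_X$ fails to be conjugacy stable in $A_S$ exactly
when one of the following holds:
\begin{itemize}
\item[(a)] $X$ has type $D_5$ and $S$ has type $E_6$, $E_7$ or $E_8$;
\item[(b)] $X$ has type $D_7$ and $S$ has type $E_8$;
\item[(c)] $X$ has type $E_7$ and $S$ has type $E_8$;
\item[(d)] $X$ has type $D_{2k}$;
\item[(e)] $X$ has type $H_3$ and $S$ has type $H_4$.
\end{itemize}
\item[(2)] A reducible $A_X$ is conjugacy stable in $A_S$ exactly when one of
the following holds:
\begin{itemize}
\item[(a)] $S$ has type $B_n$, $n\geqslant 3$, and $X=\{s_1\}\cup Z$, where
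$Z\subseteq\{s_3,\dots,s_n\}$ and $\Gamma_Z$ is connected;
\item[(b)] $S$ has type $F_4$.
\end{itemize}
\end{itemize}
\end{theorem}

The original proof rests on four results from Garside theory: the existence of
parabolic closures \citep{CGGW}, the standardization of parabolic subgroups
\citep{Cum19}, the description of the elements conjugating one standard
parabolic subgroup to another \citep{God03}, and a lemma on chains of ribbons
\citep{AC}. \citet{Cum22} extended the method to all Artin--Tits groups that
have parabolic closures, standardization and the ribbon property. A recent
preprint \citep{OAI} obtains parabolic closures in general, by means of
categorical actions.

We use none of these results. Everything we need about $A_S$ is proved below
from its presentation, and what we quote are textbook facts on Coxeter groups
and Witt's extension theorem. The main step is Proposition~\ref{criterion}:
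$A_X$ is conjugacy stable if and only if tuples of letters of $X$ which are
conjugate in $W_S$ are already conjugate in $W_X$. As this is an equivalence,
the stable and the unstable cases both become small questions about finite
groups.

Our tool is the retraction $A_S\to A_X$, which comes from \citet{GP} and
\citet{CP}. It was made explicit by \citet{BP} and treated algebraically by
\citet{God23}. The closest work to ours is that of \citet{DGM}, who use the
retraction to decide whether elements of two standard parabolic subgroups are
conjugate, given solutions to the word and conjugacy problems in these
subgroups. The idea of studying conjugacy with the retraction is thus theirs and
Blufstein and Paris'. What we contribute is a short path from it to an exact
criterion for stability, and from there to Theorem~\ref{main}.

Section~\ref{S:retraction} constructs the retraction, in the form of an action.
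Section~\ref{S:star} proves the criterion and checks it in several types.
Section~\ref{S:proof} completes the classification.

\section{Reduced words and the retraction}\label{S:retraction}

In this section the Coxeter matrix and the subset $X\subseteq S$ are arbitrary.
We write $x^g=g^{-1}xg$, we denote by $g\mapsto\bar g$ the projection
$A_S\to W_S$, and by $\ell$ the word length in $W_S$. A letter of $S$ has the
same name in both groups; for $w\in W_S$, the conjugate $s^w$ is computed in
$W_S$. The \emph{reflections of a word} $p_1\cdots p_k$ on $S$ are the elements
$p_1\cdots p_{i-1}p_ip_{i-1}\cdots p_1$ of $W_S$, for $1\leqslant i\leqslant k$.

We need five standard facts. The fourth is the lemma of \citet{Deo}, see also
\citet[Section~1]{God23}; the others are in \citet[Chap.~IV, \S1 and its
Exercise~3]{Bou}.
\begin{itemize}
\item[(C1)] A word is reduced if and only if its reflections are pairwise
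distinct. The two sides of a braid relation are reduced, and have the same set
of reflections.
\item[(C2)] All reduced words for $w\in W_S$ represent the same element
$\tilde w$ of $A_S$. If $w\in W_X$, they are words on $X$, so $\tilde w\in A_X$.
\item[(C3)] Each coset $W_Xw$ has a unique shortest element $d$, and
$\ell(ud)=\ell(u)+\ell(d)$ for all $u\in W_X$. The symmetric statement holds for
the cosets $wW_X$.
\item[(C4)] Let $R$ be the set of shortest elements of the cosets $W_Xw$. For
$d\in R$ and $s\in S$, either $ds\in R$ or $ds=td$ with $t\in X$, and not both.
\item[(C5)] Two letters of $S$ are conjugate in $W_S$ if and only if some path
of $\Gamma_S$ with odd labels joins them.
\end{itemize}

The first lemma is well known.

\begin{lemma}\label{lift}
Let $s,t\in S$ and $w\in W_S$. If $s^w=t$ in $W_S$, then $s^{\tilde w}=t$ in
$A_S$.
\end{lemma}

\begin{proof}
We have $sw=wt$. If $\ell(sw)>\ell(w)$, then $s\tilde w=\tilde wt$ by (C2).
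Otherwise this first case applies to $u=sw$, and $\tilde w=s\tilde u$.
\end{proof}

For $(a,d)\in A_X\times R$ and $s\in S$, fact (C4) allows us to set
\[
(a,d)\cdot s^{\pm1}=
\begin{cases}
(at^{\pm1},\,d) & \text{if $ds=td$ with $t\in X$,}\\
(a,\,ds) & \text{if $ds\in R$.}
\end{cases}
\]

\begin{lemma}\label{action}
These formulas define a right action of $A_S$ on $A_X\times R$, which commutes
with left multiplication by $A_X$ on the first coordinate. Moreover:
\begin{itemize}
\item[(i)] if $(a,d)\cdot g=(a',d')$, then $\bar a\,d\,\bar g=\bar a'd'$;
\item[(ii)] if $b\in A_X$, then $(1,1)\cdot b=(b,1)$;
\item[(iii)] if $b\in A_X$, then the first coordinate of $(1,d)\cdot b$ lies in
$A_Y$, where $Y=X\cap dW_Xd^{-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
The maps given for $s$ and $s^{-1}$ are inverse to each other, so the free group
on $S$ acts. The commutation with $A_X$, (i) and (ii) are seen one letter at a
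time. So is (iii): while a word on $X^{\pm1}$ is read, the second coordinate $f$
stays in $dW_X$, hence any $t^{\pm1}$ appended to the first coordinate has
$t=fsf^{-1}\in dW_Xd^{-1}$.

It remains to check the braid relations. Let a reduced word $p_1\cdots p_k$ for
$w\in W_S$ act on $(1,d)$. The result is $(t_1\cdots t_r,d')$, where
$t_1,\dots,t_r\in X$ are the successive letters appended. Suppose that $t_j$ is
appended on reading $p_i$, when the second coordinate is $f$. In $W_S$ we have
$t_j=fp_if^{-1}$ and, by (i), $t_1\cdots t_{j-1}f=dp_1\cdots p_{i-1}$. Therefore
\[
t_1\cdots t_{j-1}t_jt_{j-1}\cdots t_1
=d\,(p_1\cdots p_{i-1}p_ip_{i-1}\cdots p_1)\,d^{-1}.
\]
Distinct $j$ come from distinct $i$, so by (C1) the word $t_1\cdots t_r$ is a
reduced word for some $u\in W_X$. The result is thus $(\tilde u,d')$. Since
$ud'=dw$ by (i), it depends only on $d$ and $w$. In particular the two sides of
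a braid relation act in the same way.
\end{proof}

The retraction mentioned in the introduction sends $g$ to the first coordinate
of $(1,1)\cdot g$. The comparison of reflections in the above proof appears in
\citet[Section~2]{God23}, and (iii) is a weak form of a product formula of
\citet{DGM}.

\section{The Property \texorpdfstring{$\star_W$}{star-W}}\label{S:star}

The following condition is the analogue, in the Coxeter group, of
Property~$\star$ of \citet{CCC}. We first show that it characterizes conjugacy
stability, and then establish it for several types of $X$.

\begin{definition}
The pair $(X,S)$ has \emph{Property $\star_W$} if, whenever $Y\subseteq X$ and
$w\in W_S$ satisfy $Y^w\subseteq X$, there is $v\in W_X$ such that $y^v=y^w$ for
every $y\in Y$.
\end{definition}

\begin{proposition}\label{criterion}
Let $A_S$ be any Artin--Tits group and let $X\subseteq S$. Then $A_X$ is
conjugacy stable in $A_S$ if and only if $(X,S)$ has Property~$\star_W$.
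\end{proposition}

The next lemma takes the place of parabolic closures. For $\bar g=1$, its second
part is essentially \citet[Lemma~2.4]{BP}.

\begin{lemma}\label{key}
Let $a,b\in A_X$ and $g\in A_S$ satisfy $a^g=b$. Write $(1,1)\cdot g=(h,d)$, so
that $h\in A_X$ and $\bar g=\bar hd$. Then:
\begin{itemize}
\item[(i)] $a^h\in A_Y$, where $Y=X\cap dW_Xd^{-1}$;
\item[(ii)] if $\bar g\in W_X$, then $a^h=b$.
\end{itemize}
\end{lemma}

\begin{proof}
Letting both sides of $ag=gb$ act on $(1,1)$ gives $(ah,d)=(h,d)\cdot b$.
Multiply on the left by $h^{-1}$:
\[
(a^h,d)=(1,d)\cdot b .
\]
Now (i) follows from Lemma~\ref{action}(iii). If $\bar g\in W_X$, then $d=1$,
and (ii) follows from Lemma~\ref{action}(ii).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{criterion}]
Assume Property~$\star_W$. Let $a,b\in A_X$ and $g\in A_S$ satisfy $a^g=b$, and
take $h$, $d$, $Y$ as in Lemma~\ref{key}. Let $w$ be the shortest element of
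$dW_X$. For $y\in Y$ we have $y^w\in W_X$, and (C3) gives
\[
\ell(w)+\ell(y^w)=\ell(wy^w)=\ell(yw)\leqslant\ell(w)+1 .
\]
Hence $Y^w\subseteq X$. Choose $v\in W_X$ with $y^v=y^w$ for all $y\in Y$. By
Lemma~\ref{lift}, the conjugations by $\tilde v$ and by $\tilde w$ agree on
$A_Y$, which contains $a^h$. So the element
\[
a'=a^{h\tilde v}=a^{h\tilde w}
\]
lies in $A_X$ and is conjugate to $a$ in $A_X$. It is conjugated to $b$ by
$(h\tilde w)^{-1}g$, whose image in $W_S$ is $w^{-1}d\in W_X$. By
Lemma~\ref{key}(ii), $a'$ is conjugate to $b$ in $A_X$ as well.

For the converse we use generalized linking numbers, which go back to
\citet{Tits}. Let $L$ be the free abelian group with one basis element $[r]$ for
each conjugate $r\in W_S$ of a letter, on which $W_S$ acts by
$w[r]=[wrw^{-1}]$. The assignment $s\mapsto([s],s)\in L\rtimes W_S$ sends a word
on $S$ to the sum of its reflections, paired with its image in $W_S$. By (C1) it
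defines a homomorphism $\lambda\colon A_S\to L\rtimes W_S$, and
$\lambda(s^2)=(2[s],1)$.

Assume that $A_X$ is conjugacy stable. Let $y_1,\dots,y_k\in X$ be distinct, and
let $w\in W_S$ be such that each $z_i=y_i^w$ lies in $X$. By Lemma~\ref{lift},
the elements
\[
a=y_1^2y_2^4\cdots y_k^{2k}
\qquad\text{and}\qquad
b=z_1^2z_2^4\cdots z_k^{2k}
\]
of $A_X$ are conjugate in $A_S$. Hence $a^h=b$ for some $h\in A_X$. Applying
$\lambda$ yields $\sum_i 2i\,[y_i^{\bar h}]=\sum_i 2i\,[z_i]$. The coefficients
are distinct and nonzero, so $y_i^{\bar h}=z_i$ for all $i$, and we may take
$v=\bar h$.
\end{proof}

From now on $\Gamma_S$ is connected and of spherical type, and only finite
groups occur. When $\Gamma_X$ is connected, $x_1,x_2,\dots$ denote the letters of
$X$, numbered according to the type of $X$.

We use the usual models \citep[Chapter~2]{Hum}. In type $A_n$, the generator
$s_i$ is the transposition $(i,i+1)$. For type $D_n$, let $e_1,\dots,e_n$ be the
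standard basis of $\mathbb R^n$, and let $\eps_i$ be the diagonal matrix which
changes the sign of $e_i$ only. The Coxeter group consists of the signed
permutation matrices with an even number of minus signs; $s_i$ exchanges
$e_{i-1}$ and $e_i$ for $i\geqslant2$, and $s_1=\eps_1s_2\eps_1$. Thus
conjugation by $\eps_1$ exchanges $s_1$ and $s_2$ and fixes the other
generators. In type $E_n$, the generator $s$ is the reflection in a simple root
$\alpha_s$, where $(\alpha_s,\alpha_s)=2$ and, for $t\neq s$, the product
$(\alpha_s,\alpha_t)$ is $-1$ or $0$ according as $s$ and $t$ are adjacent or
not.

The next two lemmas sort the types in the same way as \citet[Section~3]{CCC},
and the argument for type $B$ is adapted from there.

\begin{lemma}\label{AEI}
Suppose that $X$ has type $A_n$, $I_2(5)$ or $E_6$. For $Y,Z\subseteq X$, every
isomorphism of labelled graphs $\psi\colon\Gamma_Y\to\Gamma_Z$ is induced by a
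conjugation in $W_X$. In particular, $(X,S)$ has Property~$\star_W$.
\end{lemma}

\begin{proof}
The last assertion follows from the first, because conjugation preserves the
orders of products, hence the labels.

In type $A_n$, the components of $\Gamma_Y$ move pairwise disjoint intervals of
$\{1,\dots,n+1\}$, and so do those of $\Gamma_Z$. Map the interval of each
component onto the interval of its image, increasingly or decreasingly according
as $\psi$ preserves or reverses the order of that component. Any permutation
extending this map induces $\psi$.

In type $I_2(5)$, the map $\psi$ is a restriction of the identity or of the
exchange of $x_1$ and $x_2$, and the exchange is induced by $x_1x_2x_1x_2x_1$.

In type $E_6$, let $Q$ be the lattice spanned by the simple roots. The
$\mathbb F_2$-space $V=Q/2Q$ carries the quadratic form
$q(\xi)=\frac12(\xi,\xi)\bmod 2$, whose polar form is nondegenerate since the
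Cartan matrix has determinant $3$. It is classical that the natural map
$W_X\to O(V,q)$ is an isomorphism (\citealp[Chap.~VI, \S4, Exercise~2]{Bou};
\citealp[\S2.12]{Hum}). The simple roots form a basis of $V$, so
$\alpha_y\mapsto\alpha_{\psi(y)}$ defines an isometry between two subspaces of
$(V,q)$. Witt's theorem says that, when the polar form is nondegenerate, every
such isometry extends to the whole space, in any characteristic
\citep[Theorem~7.4]{Tay}. Let $u\in W_X$ be an extension. A letter $y$ acts on
$V$ by $\xi\mapsto\xi+(\xi,\alpha_y)\alpha_y$. Hence, for $y\in Y$, the elements
$uyu^{-1}$ and $\psi(y)$ act alike on $V$, and so they are equal.
\end{proof}

\begin{lemma}\label{BD}
The pair $(X,S)$ has Property~$\star_W$ if $X$ has type $B_n$, and also if $X$
has type $D_n$ with $n$ odd and $S$ has type $D_m$.
\end{lemma}

\begin{proof}
Let $Y\subseteq X$ and $w\in W_S$ satisfy $Y^w\subseteq X$.

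Suppose that $X$ has type $B_n$. As $\Gamma_S$ is a tree, (C5) shows that $x_1$
is not conjugate in $W_S$ to another letter of $X$. So $x_1$ belongs to both or
to neither of $Y$ and $Y^w$, and $x_1^w=x_1$ in the first case. Let
$\{x_1,\dots,x_k\}$ be the component of $x_1$ in $\Gamma_Y$, with $k=0$ if
$x_1\notin Y$. The graph isomorphism $y\mapsto y^w$ fixes this component
pointwise. The other letters of $Y$ and of $Y^w$ lie in
$X'=\{x_{k+2},\dots,x_n\}$, which is empty or of type $A$, and commutes with
$x_1,\dots,x_k$. Lemma~\ref{AEI} provides the required $v$ in $W_{X'}$.

In type $D$ we have $X=\{s_1,\dots,s_n\}$. Up to sign, $w$ sends each basis
vector moved by an element of $Y^w$ to a basis vector moved by an element of
$Y$. All these vectors are among $e_1,\dots,e_n$. So some signed permutation $v$
of $e_1,\dots,e_n$ agrees with $w$ on the basis vectors moved by elements of
$Y^w$, and then $y^v=y^w$ for all $y\in Y$. The matrix $\eps_1\cdots\eps_n$
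centralizes $W_X$ and, $n$ being odd, one of $v$ and $v\eps_1\cdots\eps_n$
belongs to $W_X$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{S:proof}

By Proposition~\ref{criterion}, we have to decide which pairs $(X,S)$ have
Property~$\star_W$.

\subsection{Irreducible case}

By Table~\ref{T:graphs}, a proper connected subgraph $\Gamma_X$ has type $A_n$,
$B_n$, $D_n$, $E_6$, $E_7$, $H_3$ or $I_2(5)$. Lemmas~\ref{AEI} and~\ref{BD}
give Property~$\star_W$ outside the four situations below, which together are
exactly the cases (a)--(e) of Theorem~\ref{main}(1). In each of them we find two
tuples of letters of $X$ which are conjugate in $W_S$ and not in $W_X$.

\begin{itemize}
\item \emph{$D_n$ in $E_m$, with $4\leqslant n<m$.}
The letters $x_1,x_2,x_4$ are the three neighbours of the branch vertex, so they
lie in $\{s_1,\dots,s_6\}$. By Lemma~\ref{AEI} for type $E_6$, the pairs
$(x_1,x_2)$ and $(x_4,x_2)$ are conjugate in $W_S$. In $W_X$, however,
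$x_1x_2=\eps_1\eps_2$ belongs to the normal subgroup of diagonal matrices and
$x_4x_2$ does not.

\item \emph{$D_n$ in $D_m$, with $n$ even and $n<m$.}
Conjugation by $\eps_1\eps_m\in W_S$ takes $(s_1,s_2,s_3,\dots,s_n)$ to
$(s_2,s_1,s_3,\dots,s_n)$. If $v\in W_X$ did the same, the isometry $v\eps_1$ of
$\mathbb R^n$ would centralize $W_X$. It would multiply each simple root by a
sign, the same for adjacent roots, and so $v=\pm\eps_1$ on $\mathbb R^n$. These
two matrices have $1$ and $n-1$ minus signs, so neither is in $W_X$.

\item \emph{$E_7$ in $E_8$.}
The set $\{s_2,\dots,s_8\}$ has type $D_7$. The element $-\eps_1$ of its Coxeter
group exchanges $s_2$ and $s_3$ and fixes $s_4,\dots,s_8$. Hence $(s_2,s_5,s_7)$
and $(s_3,s_5,s_7)$ are conjugate in $W_S$. Write $\alpha_i=\alpha_{s_i}$. If
the triples were conjugate in $W_X$, some element of $W_X$ would send
$\alpha_2+\alpha_5+\alpha_7$ to a vector $\pm\alpha_3\pm\alpha_5\pm\alpha_7$.
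The first vector has even inner product with each of $\alpha_1,\dots,\alpha_7$,
hence with the whole $W_X$-invariant lattice they span. The second has odd inner
product with $\alpha_1$, a contradiction.

\item \emph{$H_3$ in $H_4$.}
By (C5), conjugating in $W_{\{s_3,s_4\}}$ and then in $W_{\{s_1,s_2\}}$ takes
$(s_1,s_3)$ to $(s_1,s_4)$ and then to $(s_2,s_4)$. The last two letters can be
exchanged in $W_{\{s_2,s_3,s_4\}}$, by Lemma~\ref{AEI}. So $(s_1,s_3)$ and
$(s_3,s_1)$ are conjugate in $W_S$. Suppose that $v\in W_X$ exchanges $s_1$ and
$s_3$. Replacing $v$ by an odd power, we may assume that its order is a power of
$2$. Then $\langle s_1,s_3,v\rangle$ is a nonabelian $2$-group. This is
impossible, since $W_X\cong\mathrm{Alt}_5\times\mathbb Z/2$ has abelian Sylow
$2$-subgroups.
\end{itemize}

Part (1) of the theorem follows.

\begin{remark}
The exchanges in the second and fourth items also underlie the counterexamples
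of \citet{CCC}. The third item uses the two classical classes of subsystems of
type $3A_1$ in $E_7$; see \citet{Osh} for a systematic study of such questions
in Weyl groups. The first item includes $D_6$ in $E_7$, where $X$ is not
contained in a subset of type $D_7$.
\end{remark}

\subsection{Reducible case}

Now $\Gamma_X$ is disconnected, so $S$ has at least three elements. By (C5), all
letters of $S$ are conjugate in $W_S$, with two exceptions. In type $B_n$ they
form the two classes $\{s_1\}$ and $\{s_2,\dots,s_n\}$, and in type $F_4$ they
form the two classes $\{s_1,s_2\}$ and $\{s_3,s_4\}$.

Letters from different components of $\Gamma_X$ are never conjugate in $W_X$. If
Property~$\star_W$ holds, they are not conjugate in $W_S$ either. Then $S$ has
type $B_n$ or $F_4$, and $\Gamma_X$ has exactly two components $X_1$ and $X_2$,
one inside each class. In type $B_n$ this is condition (a) of
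Theorem~\ref{main}(2). In type $F_4$ it is true of every disconnected
$\Gamma_X$, because such an $X$ omits $s_2$ or $s_3$; this gives condition (b).

Conversely, suppose that $X=X_1\sqcup X_2$ is of this form, and let
$Y\subseteq X$ and $w\in W_S$ satisfy $Y^w\subseteq X$. Conjugation by $w$
respects the two classes, so it maps $Y\cap X_i$ into $X_i$. As $X_i$ has type
$A$, Lemma~\ref{AEI} gives $v_i\in W_{X_i}$ with the same effect on $Y\cap X_i$.
Since $W_{X_1}$ and $W_{X_2}$ commute, $v=v_1v_2$ has the same effect as $w$ on
$Y$. So Property~$\star_W$ holds, and Theorem~\ref{main} is proved. \qed

\begin{thebibliography}{99}
\small

\bibitem[Antol\'in and Cumplido(2021)]{AC}
Y.~Antol\'in and M.~Cumplido. Parabolic subgroups acting on the additional
length graph. \emph{Algebr. Geom. Topol.} 21, 2021. arXiv:1906.06325.

\bibitem[Blufstein and Paris(2023)]{BP}
M.~A. Blufstein and L.~Paris. Parabolic subgroups inside parabolic subgroups of
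Artin groups. \emph{Proc. Amer. Math. Soc.} 151, 2023. arXiv:2204.05142.

\bibitem[Bourbaki(1968)]{Bou}
N.~Bourbaki. \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}. Hermann,
1968.

\bibitem[Calvez et~al.(2020)]{CCC}
M.~Calvez, B.~A. Cisneros de la Cruz and M.~Cumplido. Conjugacy stability of
parabolic subgroups of Artin--Tits groups of spherical type. \emph{J. Algebra}
556, 2020. arXiv:1807.07198.

\bibitem[Charney and Paris(2014)]{CP}
R.~Charney and L.~Paris. Convexity of parabolic subgroups in Artin groups.
\emph{Bull. Lond. Math. Soc.} 46, 2014.

\bibitem[Cumplido(2019)]{Cum19}
M.~Cumplido. On the minimal positive standardizer of a parabolic subgroup of an
Artin--Tits group. \emph{J. Algebraic Combin.} 49, 2019. arXiv:1708.09310.

\bibitem[Cumplido(2022)]{Cum22}
M.~Cumplido. The conjugacy stability problem for parabolic subgroups in Artin
groups. \emph{Mediterr. J. Math.} 19, 2022. arXiv:2107.13372.

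\bibitem[Cumplido et~al.(2019)]{CGGW}
M.~Cumplido, V.~Gebhardt, J.~Gonz\'alez-Meneses and B.~Wiest. On parabolic
subgroups of Artin--Tits groups of spherical type. \emph{Adv. Math.} 352, 2019.
arXiv:1712.06727.

\bibitem[Deodhar(1977)]{Deo}
V.~V. Deodhar. Some characterizations of Bruhat ordering on a Coxeter group and
determination of the relative M\"obius function. \emph{Invent. Math.} 39, 1977.

\bibitem[Digne et~al.(2024)]{DGM}
F.~Digne, E.~Godelle and J.~Michel. Retraction to a parabolic subgroup and
applications. arXiv:2407.07459, 2024.

\bibitem[Godelle(2003)]{God03}
E.~Godelle. Normalisateur et groupe d'Artin de type sph\'erique.
\emph{J. Algebra} 269, 2003.

\bibitem[Godelle(2023)]{God23}
E.~Godelle. On parabolic subgroups of Artin--Tits groups. \emph{J. Algebra} 632,
2023. arXiv:2207.06528.

\bibitem[Godelle and Paris(2012)]{GP}
E.~Godelle and L.~Paris. $K(\pi,1)$ and word problems for infinite type
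Artin--Tits groups, and applications to virtual braid groups. \emph{Math. Z.}
272, 2012.

\bibitem[Gonz\'alez-Meneses(2014)]{GM}
J.~Gonz\'alez-Meneses. Geometric embeddings of braid groups do not merge
conjugacy classes. \emph{Bol. Soc. Mat. Mex.} 20, 2014.

\bibitem[Humphreys(1990)]{Hum}
J.~E. Humphreys. \emph{Reflection Groups and Coxeter Groups}. Cambridge
University Press, 1990.

\bibitem[OpenAI(2026)]{OAI}
OpenAI. Parabolic intersections in Artin groups. Preprint,
\texttt{github.com/openai/math}, September 2026.

\bibitem[Oshima(2006)]{Osh}
T.~Oshima. A classification of subsystems of a root system. Preprint, 2006.

\bibitem[Taylor(1992)]{Tay}
D.~E. Taylor. \emph{The Geometry of the Classical Groups}. Heldermann, 1992.

\bibitem[Tits(1966)]{Tits}
J.~Tits. Normalisateurs de tores. I. Groupes de Coxeter \'etendus.
\emph{J. Algebra} 4, 1966.

\end{thebibliography}

\end{document}
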